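\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}{\mathrm k}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Off-diagonal Ramsey graphs with fewer cliques\\ than the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Luo and Xu that, for $s\le\max\{a,t\}$, every $(K_a,K_t)$-Ramsey graph contains at least $\binom{r(a,t)}s$ copies of $K_s$.  For each fixed $a\ge3$ it fails for almost all $t$.  For $a=3$ it fails by an exponential factor for all large $t$ and all $(1-c)t\le s\le t$, where $c>0$ is absolute.

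Three results go into the proof.  The first turns a lower bound on the number of independent $t$-sets in $K_a$-free graphs into a Ramsey graph with few copies of $K_t$, at a cost that is only polynomial.  The second deduces that the conjecture can hold at $t$ only if $r(a,\cdot)$ grows unusually fast just after $t$.  The third treats $a=3$ directly, using an iterated lexicographic product of random graphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges, and logarithms are to base $e$.  The order, clique number, and number of $s$-vertex cliques of a graph $G$ are denoted by $|G|$, $\omega(G)$, and $\cl_s(G)$.  A graph is \emph{$(a,t)$-Ramsey} if every red--blue coloring of its edges has a red $K_a$ or a blue $K_t$.  Let $r(a,t)$ be the least order of such a graph, and let $r_{K_s}(a,t)$ be the least number of copies of $K_s$ in such a graph.  The complete graph shows that $r_{K_s}(a,t)\le\binom{r(a,t)}s$, and Chv\'atal observed that
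\begin{equation}\label{eq:conj}
 r_{K_s}(a,t)=\binom{r(a,t)}s
\end{equation}
when $s=2$; see \cite{EFRS}.  In response to a question of Spiro, Fox, Tidor, and Zhang \cite{FTZ} proved \eqref{eq:conj} for $s=3$ and large $a=t$, and conjectured it for all $s\le a=t$.  Luo and Xu \cite{LuoXu} conjectured that \eqref{eq:conj} holds whenever $s\le\max\{a,t\}$.

For $a\in\{3,4\}$ the conjectured value is correct on the logarithmic scale: Luo and Xu proved that $r_{K_s}(a,t)=\binom{r(a,t)}s^{1-o(1)}$ as $t\to\infty$, uniformly in $s\le t$.  By the Kruskal--Katona theorem, the conjecture for a given pair $a\le t$ is equivalent to its case $s=t$.  The obstacle to testing this case is that $r(a,t)$ is not known asymptotically, and a constant factor in $r(a,t)$ changes $\binom{r(a,t)}t$ by an exponential factor.

We show that \eqref{eq:conj} fails for every $a\ge3$.

\begin{theorem}\label{thm:main}\leavevmode
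\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an absolute constant $c>0$ such that, for all sufficiently large $t$ and all $(1-c)t\le s\le t$,
\[
 r_{K_s}(3,t)\le\left(\frac34\right)^t\binom{r(3,t)}s.
\]
\item Fix $a\ge3$ and $0<\eps<1$.  As $T\to\infty$, all but $O(T\log\log T/\log T)$ positive integers $t\le T$ satisfy
\[
 r_{K_s}(a,t)\le\exp\bigl(-t^{1-\eps}\bigr)\binom{r(a,t)}s
 \qquad\text{for all }t-t^{1-\eps}\le s\le t.
\]
\item For every $a\ge3$ and every integer $T\ge e^{10a}$, some integer $t\in[T,T^2]$ satisfies
\[
 r_{K_t}(a,t)\le\exp\bigl(-e^{-5a}t\bigr)\binom{r(a,t)}t.
\]
\end{enumerate}
\end{theorem}

Each part disproves Conjecture~1.1 of Luo and Xu \cite{LuoXu}.  Parts (i) and (ii) use recent lower bounds on $r(a,t)$, whereas the only external results needed for (iii) are the Erd\H{o}s--Szekeres bound and Janson's inequality.  In all our examples $t$ is much larger than $a$, so they do not decide the diagonal conjecture of \cite{FTZ}.

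We derive Theorem~\ref{thm:main} from three results.  The first converts a count of independent sets into a Ramsey graph.  When $a$ is fixed, $s=t$, and $N$ is polynomial in $t$, it bounds $r_{K_t}(a,t)$ by a polynomial in $t$ times the reciprocal of the minimum density of independent $t$-sets.

\begin{theorem}[Transference]\label{thm:transfer}
Let $a\ge3$ and $N\ge t>10a^3$.  Suppose that every $K_a$-free graph on $N$ vertices has at least $f\ge1$ independent sets of size $t$.  Then, for $1\le s\le t$,
\[
 r_{K_s}(a,t)\le N^{15a^3(t-s+1)}\,\frac1f\binom Nt.
\]
\end{theorem}

The choice $N=r(a,t)$, $f=1$ recovers the complete-graph bound for $s=t$ up to a polynomial factor.  It is better to take $N=r(a,t+j)$, because one independent set of size $t+j$ contains $\binom{t+j}j$ independent sets of size $t$.  This gives the second result, in which the unknown Ramsey numbers enter the saving only through a ratio.

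\begin{theorem}[Growth criterion]\label{thm:growth}
Let $a\ge3$, $t>10a^3$, and $1\le j,s\le t$.  Then
\[
 r_{K_s}(a,t)\le
 t^{32a^4(t-s+1)}
 \left(\frac jt\right)^{j}
 \left(\frac{r(a,t+j)}{r(a,t)}\right)^{2t}
 \binom{r(a,t)}s.
\]
\end{theorem}

The third result is a separate construction for $a=3$.  It works for every large $t$, and lowering $s$ by one costs only a constant factor.  For comparison, the best known lower bound on $r(3,t)$ gives $\binom{r(3,t)}t\ge((e/2-o(1))t/\log t)^t$.

\begin{theorem}[Triangle case]\label{thm:triangle}
For every $\eps>0$ there is $C=C(\eps)$ such that, for all sufficiently large $t$ and all $1\le s\le t$,
\[
 r_{K_s}(3,t)\le C^{t-s}\left((1+\eps)\frac t{\log t}\right)^s.
\]
\end{theorem}

Both constructions exploit the fact that a family of $t$-sets can be exponentially sparser than the complete family and still have a member inside every set of a prescribed larger size.  Alon \cite{Alon} used this fact to show that complete hypergraphs need not have the fewest edges for their chromatic number.  Here the family must also consist of all the $t$-cliques of a graph.

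Section~\ref{sec:tools} states the results we quote.  Section~\ref{sec:spread} contains an estimate for random graphs that is common to both constructions.  Theorems~\ref{thm:transfer} and~\ref{thm:growth} are proved in Section~\ref{sec:transfer}, and Theorem~\ref{thm:triangle} in Section~\ref{sec:triangle}.  Section~\ref{sec:assembly} deduces Theorem~\ref{thm:main}.

\section{Tools from Ramsey theory and probability}\label{sec:tools}

We begin with bounds on Ramsey numbers.  For $a\ge3$ and $t\ge2$,
\begin{equation}\label{eq:ES}
 2t-1\le r(a,t)\le\binom{t+a-2}{a-1}\le t^{a-1}.
\end{equation}
The lower bound comes from a red $K_{t-1,t-1}$, and the upper bound is due to Erd\H{o}s and Szekeres \cite{ES}.  The next two theorems are used only in Section~\ref{sec:assembly}.

\begin{theorem}[Hefty--Horn--King--Pfender \cite{HHKP}]\label{thm:HHKP}
As $t\to\infty$,
\[
 r(3,t)\ge\left(\frac12-o(1)\right)\frac{t^2}{\log t}.
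\]
\end{theorem}

\begin{theorem}[Brada\v c \cite{Bradac}]\label{thm:Bradac}
For every $a\ge3$ there is $c_a>0$ such that, for all $t\ge2$,
\[
 r(a,t)\ge c_a\frac{t^{a-1}}{(\log t)^{2a-4}}.
\]
\end{theorem}

For the triangle case we need the following bound on independent sets.

\begin{theorem}[Shearer \cite{Shearer}]\label{thm:Shearer}
A triangle-free graph with $n$ vertices and average degree at most $d$ has an independent set of size at least $(1-o(1))n(\log d)/d$, where the error term tends to zero as $d\to\infty$.
\end{theorem}

The last input is Janson's inequality.  We write $G(n,p)$ for the binomial random graph on $[n]$.

\begin{theorem}[Janson \cite{Janson}]\label{thm:Janson}
Let $E_1,\dots,E_M$ be nonempty sets of edges of $K_n$, not necessarily distinct, and let $0<p<1$.  Put
\[
 \mu=\sum_ip^{|E_i|},
 \qquad
 \overline\Delta=\sum_{(i,j):\,E_i\cap E_j\ne\varnothing}p^{|E_i\cup E_j|},
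\]
where the second sum includes the terms $i=j$.  Then $G(n,p)$ contains none of the sets $E_i$ with probability at most $\exp(-\mu^2/(2\overline\Delta))$.
\end{theorem}

\begin{corollary}[Weighted form of Janson's inequality]\label{cor:Janson}
Let $t\ge2$, let $\nu$ be a probability distribution with rational values on the $t$-subsets of $[n]$, and let $I,I'$ be independent samples from $\nu$.  Put
\[
 D=\sum_{j=2}^t\PP(|I\cap I'|=j)\,p^{-\binom j2}.
\]
The probability that no set in the support of $\nu$ is a clique of $G(n,p)$ is at most $\exp(-1/(2D))$.
\end{corollary}

\begin{proof}
Let $M$ be a common denominator of the values of $\nu$.  List the edge set of the complete graph on each $t$-set $J$ exactly $M\nu(J)$ times.  Then $\mu=Mp^{\binom t2}$ and $\overline\Delta=\mu^2D$.
\end{proof}

\section{Cliques from a spread distribution}\label{sec:spread}

In the next lemma $\theta$ plays the role of the density of a family of $t$-sets, and $p$ is chosen so that a family of this density has $n^2$ cliques in expectation.  If the family is well spread, the probability of having no clique is then exponentially small in $n^2/N^6$.  It will matter that the exponent $6$ does not depend on $\log n/\log N$.

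\begin{lemma}[Spread families]\label{lem:spread}
Let $N\ge t\ge21$ and $N^{10}\le n\le N^{(t-1)/2}$ be integers, and let $\binom Nt^{-1}\le\theta\le1$.  Define $p>0$ and $\Lambda$ by
\begin{equation}\label{eq:p}
 \theta\binom ntp^{\binom t2}=n^2,
 \qquad
 \Lambda=p^{-(t-1)/2}.
\end{equation}
Then
\begin{equation}\label{eq:Lambda}
 n/N^2\le\Lambda\le n,
\end{equation}
and in particular $p<1$.  Suppose that a random $t$-subset $I$ of $[n]$ has a distribution $\nu$ with rational values such that, for all $t$-sets $J$ and all sets $S$,
\begin{equation}\label{eq:spread}
 \nu(J)\le\frac2{\theta\binom nt},
 \qquad
 \PP(S\subseteq I)\le2\left(\frac Nn\right)^{|S|}.
\end{equation}
Then the probability that no set in the support of $\nu$ is a clique of $G(n,p)$ is at most $\exp(-n^2/(2N^6))$.
\end{lemma}

\begin{proof}
We have $\Lambda^t=\theta\binom nt/n^2\le n^t$.  Since $\binom nt/\binom Nt\ge(n/N)^t$ and $n^2\le N^t$, we also have $\Lambda^t\ge(n/N^2)^t$.  This proves \eqref{eq:Lambda}.

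Let $D_j$ be the $j$th term of the sum $D$ in Corollary~\ref{cor:Janson}.  It suffices to prove that $D_j\le N^5/n^2$ for every $j$.

Let $2\le j\le t/2$.  Apply the second bound in \eqref{eq:spread} to the $j$-subsets of $I'$.  Together with $\Lambda\le n$, it gives
\[
 D_j\le2\binom tj\left(\frac Nn\right)^jn^{j(j-1)/(t-1)}
 \le N^{2j}n^{-j(t-j)/(t-1)}.
\]
The logarithm of the last expression is convex in $j$, so its maximum on the real interval $[2,t/2]$ is attained at an endpoint.  At $j=2$ the expression is $N^4n^{-2}n^{2/(t-1)}\le N^5n^{-2}$.  At $j=t/2$ it is at most $N^tn^{-t/4}\le n^{-3t/20}\le n^{-2}$.

Now let $j=t-i$ with $0\le i\le(t-1)/2$.  At most $(tn)^i\le(Nn)^i$ sets of size $t$ meet $I'$ in exactly $t-i$ points, and each has probability at most $2p^{\binom t2}/n^2$.  Moreover,
\[
 \binom t2-\binom{t-i}2=\frac{i(2t-i-1)}2\ge\frac{3i}2\cdot\frac{t-1}2.
\]
Since $\Lambda^{3/2}\ge n^{3/2}/N^3\ge Nn$, it follows that
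\[
 D_{t-i}\le\frac2{n^2}\left(\frac{Nn}{\Lambda^{3/2}}\right)^i\le\frac2{n^2}.\qedhere
\]
\end{proof}

We record the uniform case separately.  For integers $u\ge21$ and $u^{10}\le m\le u^{(u-1)/2}$, define $p(u,m)>0$ by
\[
 \binom mu\,p(u,m)^{\binom u2}=m^2.
\]
Taking $(t,N,n,\theta)=(u,u,m,1)$ in \eqref{eq:Lambda} gives
\begin{equation}\label{eq:pum}
 m/u^2\le p(u,m)^{-(u-1)/2}\le m.
\end{equation}

\begin{corollary}[Cliques in all large sets]\label{cor:largeSets}
Let $u,m$ be as above, let $m\le n\le m^4$, and let $p(u,m)\le p<1$.  With probability at least $9/10$, every set of $m$ vertices of $G(n,p)$ contains a copy of $K_u$.
\end{corollary}

\begin{proof}
By monotonicity we may take $p=p(u,m)$.  Apply Lemma~\ref{lem:spread} inside each $m$-set, with $\nu$ uniform on its $u$-subsets.  Since $m/u^6\ge m^{2/5}$ and $m\ge21^{10}$, the total failure probability is at most
\[
 \exp\left(4m\log m-\frac{m^{7/5}}2\right)<\frac1{10}.\qedhere
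\]
\end{proof}

\section{Transference with polynomial loss}\label{sec:transfer}

Proving a Ramsey property of a random graph by a union bound over containers is the method of Nenadov and Steger \cite{NS}.  R\"odl, Ruci\'nski, and Schacht \cite{RRS} applied it to cliques of growing order.  We use containers only for the small clique $K_a$, and treat the large clique by Lemma~\ref{lem:spread}.  This is what keeps the loss polynomial.

\subsection{Containers for clique-free graphs}

The next lemma is a weak form of the container theorem for $K_a$-free graphs of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}.  To have explicit parameters, we prove it by the weak regularity argument of Frieze and Kannan \cite{FK}, with truncation as in Trevisan, Tulsiani, and Vadhan \cite{TTV}.

\begin{lemma}[Containers]\label{lem:containers}
Let $a\ge3$, $0<\gamma\le1/8$, and $n\ge\gamma^{-a^2}$.  There is a family $\cC$ of at most $\exp(5\sqrt\gamma\,n^2)$ graphs on $[n]$, each with at most $2\gamma n^a$ copies of $K_a$, such that every $K_a$-free graph on $[n]$ is a subgraph of a member of $\cC$.
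\end{lemma}

\begin{proof}
Put $h=\binom a2$ and $\delta=\gamma^{h+1}$.  Equip the real functions on $[n]^2$ with the inner product $\langle\phi,\psi\rangle=n^{-2}\sum_{x,y}\phi(x,y)\psi(x,y)$.  Let $R$ be a $K_a$-free graph on $[n]$, identified with its adjacency function.

We construct a symmetric function $W\colon[n]^2\to[0,1]$, starting from $W=0$.  A \emph{test} is either the indicator function of $\{W<\gamma\}$ or one of the functions
\[
 \pm\tfrac12\bigl(1_{A\times A'}+1_{A'\times A}\bigr)
 \qquad(A,A'\subseteq[n]).
\]
While some test $\phi$ has $\langle R-W,\phi\rangle>\delta$, replace $W$ by $W+\delta\phi$ and truncate its values to $[0,1]$.  Truncation does not increase the distance to $R$, and $\|\phi\|\le1$.  Each step therefore decreases $\|R-W\|^2$ by at least $\delta^2$, and there are at most $\delta^{-2}$ steps.  Given the current $W$, there are at most $2\cdot4^n+2$ options, including stopping.  Hence the number of possible final functions, as $R$ varies, is at most
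\begin{equation}\label{eq:countW}
 \exp(3n/\delta^2)\le\exp(3\gamma n^2).
\end{equation}
Here we used $2h+3\le a^2$, which gives $\gamma\delta^2n\ge1$.

Let $W$ be the final function.  Call an edge $xy$ of $R$ \emph{light} if $W(x,y)<\gamma$.  Let $\Gamma$ be the graph formed by the light edges and all pairs $xy$ with $W(x,y)\ge\gamma$.  Then $R\subseteq\Gamma$.  Since $\langle R,1_{\{W<\gamma\}}\rangle\le\gamma+\delta\le2\gamma$, there are at most $\gamma n^2$ light edges.  The number of possible sets of light edges is thus at most
\[
 (e/\gamma)^{\gamma n^2}\le\exp(2\sqrt\gamma\,n^2).
\]
With \eqref{eq:countW}, this shows that the family $\cC$ of all graphs $\Gamma$ so obtained has the required size.

It remains to count copies of $K_a$ in $\Gamma$.  Let $x_1,\dots,x_a$ be independent uniform elements of $[n]$.  The product $\prod_{i<j}R(x_i,x_j)$ vanishes identically.  Replace its factors by those of $W$ one at a time.  After the other variables are fixed, the change in expectation caused by one replacement has the form $\EE[(W-R)(x_i,x_j)g(x_i)g'(x_j)]$, where $g,g'$ take values in $[0,1]$.  Its absolute value is largest when $g$ and $g'$ are indicator functions, so it is at most $\delta$ by symmetry and the stopping rule.  Consequently
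\[
 \EE\prod_{i<j}W(x_i,x_j)\le h\delta.
\]
At most $h\delta\gamma^{-h}n^a/a!\le\gamma n^a$ copies of $K_a$ in $\Gamma$ therefore have no light edge.  At most $\gamma n^2\cdot n^{a-2}$ copies have a light edge.
\end{proof}

\subsection{The random Ramsey graph}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put
\[
 \gamma=N^{-5a},
 \qquad
 n=\gamma^{-a^2}=N^{5a^3},
 \qquad
 \theta=f\Big/\binom Nt.
\]
Since $t>10a^3$, the numerical hypotheses of Lemma~\ref{lem:spread} hold.  Define $p$ and $\Lambda$ by \eqref{eq:p}, let $G=G(n,p)$, and take $\cC$ from Lemma~\ref{lem:containers}.

Fix $\Gamma\in\cC$.  Call an $N$-set $X\subseteq[n]$ \emph{good} if $\Gamma[X]$ is $K_a$-free.  A uniform $N$-set fails to be good with probability at most $2\gamma n^a(N/n)^a\le1/2$.  Choose $X$ uniformly among the good sets, and then choose $I$ uniformly among the independent $t$-sets of $\Gamma[X]$.  There are at least $f$ choices for $I$.  Let $\nu_\Gamma$ be the distribution of $I$.  For every set $S$ and every $t$-set $J$,
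\[
 \PP(S\subseteq I)\le\PP(S\subseteq X)\le2\left(\frac Nn\right)^{|S|},
 \qquad
 \nu_\Gamma(J)\le\frac{\PP(J\subseteq X)}f
 \le\frac{2\binom Nt}{f\binom nt}.
\]
These are the bounds \eqref{eq:spread}.  By Lemma~\ref{lem:spread} and a union bound over $\cC$, with probability at least
\[
 1-\exp\left(5N^{-5a/2}n^2-\frac{n^2}{2N^6}\right)
 \ge1-\exp\left(-\frac{n^2}{4N^6}\right)>\frac12,
\]
every $\Gamma\in\cC$ has an independent $t$-set that is a clique of $G$.  In that event $G$ is $(a,t)$-Ramsey.  Indeed, if a coloring of $G$ has no red $K_a$, its red graph lies in some $\Gamma\in\cC$, and a clique of $G$ that is independent in $\Gamma$ is blue.

We next count cliques.  Write $s=t-i$.  Since $t\le n/2$, we have $\binom ns\le\binom nt$, and so
\[
 \EE\,\cl_s(G)
 \le\binom ntp^{\binom t2}\Lambda^{i(2t-i-1)/(t-1)}
 \le\frac{n^{2i+2}}\theta.
\]
By Markov's inequality, $\cl_s(G)\le n^{3(i+1)}/\theta$ with probability at least $1-1/n>1/2$.  Some outcome has both properties.
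\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $r=r(a,t)$ and $N=r(a,t+j)$.  Every $K_a$-free graph on $N$ vertices has an independent set of size $t+j$.  Thus Theorem~\ref{thm:transfer} applies with
\[
 f=\binom{t+j}j\ge\left(\frac tj\right)^j.
\]
For $0\le k<t$, \eqref{eq:ES} gives $r-k\ge r/2$, and hence
\[
 \frac{N-k}{r-k}\le1+2\left(\frac Nr-1\right)\le\left(\frac Nr\right)^2.
\]
Multiplying these inequalities, we obtain
\[
 \binom Nt\le\left(\frac Nr\right)^{2t}\binom rt
 \le\left(\frac Nr\right)^{2t}N^{t-s}\binom rs.
\]
Finally, $N\le(2t)^{a-1}\le t^{2a}$ by \eqref{eq:ES}, so
\[
 N^{15a^3(t-s+1)}N^{t-s}\le t^{32a^4(t-s+1)}.\qedhere
\]
\end{proof}

\section{The triangle case}\label{sec:triangle}

In a coloring with no red triangle, every red neighborhood spans only blue edges.  We build a graph in which every vertex set of density slightly below $(\log t)/t$ contains a $K_t$.  In a coloring that also avoids a blue $K_t$, all red degrees must then be small, and Shearer's bound gives a contradiction.

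Call a graph $B$ \emph{$(U,\rho)$-rich} if, for every assignment of nonnegative integer weights to its vertices with average weight at least $\rho$, some clique has total weight at least $U$.  This property is preserved when $U$ decreases or $\rho$ increases.  We count cliques with the polynomial
\[
 Z_B(z)=\sum_{k\ge0}\cl_k(B)z^k,
 \qquad\text{where }\cl_0(B)=1.
\]
The lexicographic product $H[B]$ is obtained by replacing every vertex of $H$ by a copy of $B$ and completely joining the copies that correspond to adjacent vertices.  Classifying cliques by the copies they meet gives
\begin{equation}\label{eq:compose}
 Z_{H[B]}(z)=Z_H\bigl(Z_B(z)-1\bigr).
\end{equation}

\subsection{Rich graphs with few cliques}

We start from a graph of bounded order.  It fixes the parameters $\rho$ and $z$, up to small errors, for the rest of the construction.

\begin{lemma}[Seed graph]\label{lem:seed}
Let $u$ be a sufficiently large even integer and put $\rho_0=(1+1/u)u^{-18}$.  There are a $(u,\rho_0)$-rich graph $B$ and a number $0<z\le u^{-4}$ such that
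\[
 Z_B(z)\le u^{26}(z/\rho_0)^u.
\]
\end{lemma}

\begin{proof}
Put
\[
 m=u^{12},
 \qquad
 n=u^{30},
 \qquad
 p=p(u,m),
 \qquad
 z=\frac{up^{-u}}n,
\]
and let $B=G(n,p)$.  By \eqref{eq:pum},
\[
 p\ge u^{-24/(u-1)}\ge u^{-32/(u-2)}\ge p(u/2,u^{10}).
\]
In particular $p^{-u}\le u^{25}$, so $z\le u^{-4}$.  Apply Corollary~\ref{cor:largeSets} twice.  With probability at least $4/5$, every set of $u^{12}$ vertices contains a $K_u$ and every set of $u^{10}$ vertices contains a $K_{u/2}$.

These two properties imply that $B$ is $(u,\rho_0)$-rich.  Consider weights with sum at least $\rho_0n=u^{12}+u^{11}$.  We may assume that all weights are less than $u$, since a single vertex is a clique.  If at least $u^{12}$ vertices have positive weight, take a $K_u$ among them.  Otherwise the vertices of weight at least $2$ have total weight greater than $u^{11}$.  There are then more than $u^{10}$ of them, and we take a $K_{u/2}$ among them.

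Over the integers, $\binom k2-uk$ attains its minimum at $k=u$.  Therefore
\[
 \EE Z_B(z)
 \le\sum_{k\ge0}\frac{u^k}{k!}p^{\binom k2-uk}
 \le e^up^{\binom u2-u^2}
 =\left(\frac{ezn}u\right)^u\frac{m^2}{\binom mu}.
\]
Stirling's formula gives $\binom mu\ge(em/u)^u/u$ for large $u$.  Hence
\[
 \EE Z_B(z)\le u^{25}(zn/m)^u\le eu^{25}(z/\rho_0)^u.
\]
By Markov's inequality the required bound on $Z_B(z)$ holds with probability at least $1/2$, so some outcome has all the properties.
\end{proof}

To enlarge the seed we use graphs whose clique number barely exceeds the order of a clique found in every large set.  They are approximate versions of the vertex Folkman graphs studied by Dudek and R\"odl \cite{DR}.

\begin{lemma}[Product step]\label{lem:product}
Let $\ell\ge50$, $U\ge1$, and $u\ge\max\{U,2\ell+1\}$ be integers.  Let $B$ be $(U,\rho)$-rich, where $\rho\ge u^{-18}$.  Then there is a $(uU,(1+1/u)\rho)$-rich graph $B'$ such that, for all $z>0$,
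\begin{equation}\label{eq:product}
 \frac{\log Z_{B'}(z)}{uU}
 \le\left(1+\frac{25}\ell\right)\frac{\log Z_B(z)+(\ell+21)\log u}U.
\end{equation}
Moreover, two independent uniform vertices of $B'$ are equal or nonadjacent with probability at most $10\ell(\log u)/u$.
\end{lemma}

\begin{proof}
Put $n=u^{\ell+21}$ and $p=p(u,u^\ell)$.  We claim that, with positive probability, $H=G(n,p)$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every set of $u^{-21}n$ vertices contains a $K_u$;
\item $\omega(H)\le(1+25/\ell)u$;
\item the proportion of ordered pairs of vertices that are equal or nonadjacent is at most $10\ell(\log u)/u$.
\end{enumerate}
Property (a) fails with probability at most $1/10$ by Corollary~\ref{cor:largeSets}.  For (b), put $k=\lfloor(1+25/\ell)u\rfloor+1$, so that $(k-1)/(u-1)\ge1+25/\ell$.  By \eqref{eq:pum},
\[
 \EE\,\cl_k(H)\le\bigl(np^{(k-1)/2}\bigr)^k
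 \le\bigl(u^{\ell+21-(\ell-2)(1+25/\ell)}\bigr)^k\le u^{-k}.
\]
For (c), \eqref{eq:pum} gives $1-p\le\log(1/p)\le2\ell(\log u)/(u-1)$.  The expected proportion is thus at most $1-p+1/n\le5\ell(\log u)/(2u)$, and (c) fails with probability at most $1/4$.  This proves the claim.

Fix such an $H$ and put $B'=H[B]$.  The last assertion of the lemma follows from (c).  Since $Z_H(x)\le(1+nx)^{\omega(H)}$ for $x\ge0$, \eqref{eq:compose} gives $Z_{B'}(z)\le(nZ_B(z))^{\omega(H)}$.  Now (b) gives \eqref{eq:product}.

Finally, consider weights on $B'$ with average at least $(1+1/u)\rho$.  We may assume that every weight is less than $uU\le u^2$.  Let $\beta$ be the proportion of copies of $B$ with average weight at least $\rho$.  Then
\[
 (1+1/u)\rho\le\rho+\beta u^2,
 \qquad\text{so}\qquad
 \beta\ge\rho u^{-3}\ge u^{-21}.
\]
By (a), some $u$ of these copies are pairwise completely joined.  Each contains a clique of weight at least $U$, and the union of these cliques has weight at least $uU$.
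\end{proof}

The losses in repeated product steps are summable.  As a result, $\rho$ and $z$ in the next statement do not depend on $t$.

\begin{proposition}\label{prop:rich}
For every $0<\eps<1$ there are $\rho,z\in(0,\eps)$ with the following property.  For all sufficiently large $t$ there is a $(t,\rho)$-rich graph $B$ such that
\[
 Z_B(z)\le\left(\frac{(1+\eps)z}\rho\right)^t
\]
and two independent uniform vertices of $B$ are equal or nonadjacent with probability at most $t^{-1+\eps/2}$.
\end{proposition}

\begin{proof}
Let $U_0$ be a large even integer, and take $B_0,\rho_0,z$ from Lemma~\ref{lem:seed} with $u=U_0$.  Put
\[
 U_{k+1}=U_k^2,
 \qquad
 \rho_{k+1}=(1+1/U_k)\rho_k.
\]
Then $\rho_k\ge U_0^{-18}\ge U_k^{-18}$.  Given a $(U_k,\rho_k)$-rich graph $B_k$, Lemma~\ref{lem:product} with $u=U=U_k$ and $\ell=\lceil\sqrt{U_k}\rceil$ produces a $(U_{k+1},\rho_{k+1})$-rich graph $B_{k+1}$.  The nonnegative numbers $\lambda_k=U_k^{-1}\log Z_{B_k}(z)$ satisfy
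\[
 \lambda_0\le\log\frac z{\rho_0}+\frac{26\log U_0}{U_0},
 \qquad
 \lambda_{k+1}\le\left(1+\frac{25}{\sqrt{U_k}}\right)
 \left(\lambda_k+\frac{2\log U_k}{\sqrt{U_k}}\right).
\]
Since $z/\rho_0\le U_0^{14}$ and $U_k=U_0^{2^k}$, it follows that
\[
 \lambda_k\le\log\frac z{\rho_0}+O\!\left(\frac{\log U_0}{\sqrt{U_0}}\right),
 \qquad
 \rho_k\le\bigl(1+O(1/U_0)\bigr)\rho_0,
\]
with absolute implied constants.  Put $\rho=(1+\eps/3)\rho_0$, and fix $U_0$ so large that $\rho,z<\eps$ and, for every $k$,
\begin{equation}\label{eq:uniform}
 \lambda_k\le\log\frac{(1+\eps/4)z}{\rho_0},
 \qquad
 \rho_k\le(1+\eps/4)\rho_0.
\end{equation}

Given a large $t$, choose $k$ with $\log^3t\le U_k<\log^6t$.  Apply Lemma~\ref{lem:product} to $B_k$ with
\[
 U=U_k,
 \qquad
 u=\lceil t/U_k\rceil,
 \qquad
 \ell=\lceil\sqrt{U_k}\rceil,
\]
and call the resulting graph $B$.  It is $(t,\rho)$-rich, because $uU\ge t$ and $(1+1/u)\rho_k\le\rho$.  As $t\to\infty$, we have $uU=(1+o(1))t$, $\ell\to\infty$, and $(\ell+21)(\log u)/U\to0$.  Thus \eqref{eq:product} and \eqref{eq:uniform} give
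\[
 Z_B(z)\le e^{(\lambda_k+o(1))t}
 \le\left(\frac{(1+\eps/3)z}{\rho_0}\right)^t
 \le\left(\frac{(1+\eps)z}\rho\right)^t.
\]
The last assertion holds because $10\ell(\log u)/u=t^{-1+o(1)}$.
\end{proof}

\subsection{Blowing up a rich graph}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
We prove the bound with $16\eps$ in place of $\eps$, for $0<\eps\le1/10$.  Take $\rho,z,B$ from Proposition~\ref{prop:rich}, and put
\[
 q=\lfloor t^{1-2\eps}\rfloor,
 \qquad
 w=\lfloor t^{1-\eps}\rfloor.
\]
Let $b$ be the least multiple of $q$ that is at least $(1+10\eps)\rho t/\log t$, and put $\sigma=\rho/b$.  For large $t$,
\begin{equation}\label{eq:sigma}
 (1+10\eps)\frac t{\log t}\le\frac1\sigma\le(1+11\eps)\frac t{\log t}.
\end{equation}
Let $G=B[K_b]$.  We call the copies of $K_b$ \emph{blocks}.

We first count cliques.  Put $x=b^{-1}\log(1+z)$.  Then $(1+x)^b-1\le z$ and $x\ge z/((1+\eps)b)$.  By \eqref{eq:compose} and \eqref{eq:sigma},
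\[
 \cl_s(G)\le\frac{Z_G(x)}{x^s}\le\frac{Z_B(z)}{x^s}
 \le\left(\frac{(1+\eps)z}\rho\right)^{t-s}
    \left(\frac{(1+\eps)^2}\sigma\right)^s
 \le\left(\frac2\rho\right)^{t-s}
    \left((1+16\eps)\frac t{\log t}\right)^s.
\]
It remains to prove that $G$ is $(3,t)$-Ramsey.  Fix a coloring with no red triangle.

Suppose that some vertex $v$ has at least $\sigma|G|=\rho|B|$ red neighbors.  Weight each vertex of $B$ by the number of red neighbors of $v$ in its block.  Since $B$ is $(t,\rho)$-rich, some $t$ red neighbors of $v$ form a clique of $G$.  This clique is blue.  We may therefore assume that all red degrees are less than $\sigma|G|$.

We partition each block into \emph{cells} of size $q$, so that its cells contain at most $q^2/2$ red edges in total.  To do so, repeatedly remove a $q$-set with no red edge and make it a cell.  Suppose that $y>0$ vertices remain when this is no longer possible.  They induce a red graph of maximum degree less than $q$, since red neighborhoods contain no red edges.  A uniformly random partition of them into $q$-sets places at most $(yq/2)(q/y)=q^2/2$ red edges inside the parts in expectation, so a suitable partition exists.  Each block has $b/q$ cells.  Hence the average number of red edges in a cell is at most $q^3/(2b)$.

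Choose cells $X_1,\dots,X_w$ of $G$ independently and uniformly.  Let $Y$ be the sum of the numbers of red edges inside the $X_i$ and the numbers of red pairs in $X_i\times X_j$ for $i<j$.  A uniform vertex of a uniform cell is a uniform vertex of $G$, so
\[
 \EE Y\le\frac{wq^3}{2b}+\binom w2\sigma q^2
 \le\frac{\sigma w^2q^2}2\left(\frac q{\rho w}+1\right)
 =(1+o(1))\frac{\sigma w^2q^2}2.
\]
Call an index $i$ \emph{bad} if, for some $j\ne i$, the blocks containing $X_i$ and $X_j$ correspond to equal or nonadjacent vertices of $B$.  The expected number of bad indices is at most $w^2t^{-1+\eps/2}\le wt^{-\eps/2}$.  By Markov's inequality, with probability at least $\eps/(1+\eps)-o(1)$ there are at most $wt^{-\eps/4}$ bad indices and $Y\le(1+\eps)\sigma w^2q^2/2$.  Fix such an outcome.

The cells whose indices are not bad are disjoint, and their union is a clique $Q$ of $G$ with $(1-o(1))wq$ vertices.  The red graph on $Q$ has average degree at most
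\[
 d=(1+2\eps)\sigma wq=t^{1-3\eps+o(1)}.
\]
By Theorem~\ref{thm:Shearer} and \eqref{eq:sigma}, $Q$ contains a blue clique of order at least
\[
 (1-o(1))\frac{wq\log d}d
 \ge(1-o(1))\frac{(1-3\eps)(1+10\eps)}{1+2\eps}\,t.
\]
Since $(1-3\eps)(1+10\eps)\ge1+4\eps$, this exceeds $t$ when $t$ is large.
\end{proof}

\section{Assembly of the counterexamples}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)  By Theorem~\ref{thm:HHKP} and Stirling's formula, uniformly for $t/2\le s\le t$,
\[
 \binom{r(3,t)}s\ge\frac{(r(3,t)-t)^s}{s!}
 \ge\left(\left(\frac e2-o(1)\right)\frac t{\log t}\right)^s.
\]
Apply Theorem~\ref{thm:triangle} with $\eps=1/200$, and let $C\ge1$ be its constant.  Since $1.005\cdot2/e<0.74$, for large $t$ we obtain
\[
 r_{K_s}(3,t)\le\left(\frac C{0.74}\right)^{t-s}0.74^t\binom{r(3,t)}s.
\]
It suffices to choose $0<c\le1/2$ with $0.74\,(C/0.74)^c\le3/4$.

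For the other two parts, put $g(t)=\log r(a,t)$.  This function is nondecreasing, and Theorem~\ref{thm:growth} reads
\begin{equation}\label{eq:logGrowth}
 \log\frac{r_{K_s}(a,t)}{\binom{r(a,t)}s}
 \le2t\bigl(g(t+j)-g(t)\bigr)-j\log\frac tj+32a^4(t-s+1)\log t.
\end{equation}

(ii)  Implied constants may depend on $a$ and $\eps$.  By summing over dyadic intervals, it is enough to bound the number of exceptions in $[T,2T)$ for a large integer $T$.  Put $j=\lceil T^{1-\eps/2}\rceil\le T$.  By \eqref{eq:ES} and Theorem~\ref{thm:Bradac}, $g(3T)-g(T)=O(\log\log T)$.  Hence
\[
 \sum_{t=T}^{2T-1}\bigl(g(t+j)-g(t)\bigr)
 =\sum_{i=0}^{j-1}\bigl(g(2T+i)-g(T+i)\bigr)
 =O(j\log\log T).
\]
The terms on the left are nonnegative, and $\log(T/j)=(\eps/2-o(1))\log T$.  Thus all but $O(T\log\log T/\log T)$ integers $t\in[T,2T)$ satisfy
\[
 g(t+j)-g(t)\le\frac j{8T}\log\frac Tj.
\]
For such a $t$ and for $t-t^{1-\eps}\le s\le t$, the right-hand side of \eqref{eq:logGrowth} is at most
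\[
 -\frac j2\log\frac Tj+O\bigl(T^{1-\eps}\log T\bigr)\le-t^{1-\eps}.
\]

(iii)  Put $\delta=e^{-5a}$, so that $\delta T\ge e^{5a}$.  Define $t_0=T$ and $t_{k+1}=t_k+\lfloor\delta t_k\rfloor$, and let $m$ be the first index with $t_m>T^2$.  Then $t_m/t_0>\sqrt{t_m}$, so \eqref{eq:ES} gives
\[
 g(t_m)-g(t_0)\le a\log t_m\le2a\log\frac{t_m}{t_0}.
\]
Some $k<m$ therefore has $g(t_{k+1})-g(t_k)\le2a\log(t_{k+1}/t_k)$.  Put $t=t_k\in[T,T^2]$ and $j=\lfloor\delta t\rfloor$.  Then $t>10a^3$ and
\[
 g(t+j)-g(t)\le\frac{2aj}t,
 \qquad
 \log\frac tj\ge5a,
 \qquad
 aj\ge2\delta t.
\]
Since $t\ge e^{10a}$ and $e^{5a}\ge320a^5$, we also have
\[
 \frac{\delta t}{\log t}\ge\frac{e^{5a}}{10a}\ge32a^4.
\]
For $s=t$, the right-hand side of \eqref{eq:logGrowth} is now at most $4aj-5aj+\delta t\le-\delta t$, which is the bound in (iii).
\end{proof}

\end{document}
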